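\documentclass[12pt]{amsart}
\usepackage{amsfonts, amssymb, amsmath}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\X}{\mathfrak{X}}
\newcommand{\F}{\mathtt{F}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\aq}{/\!\!/}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\GG}{\mathcal{G}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\hm}{Hom}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Lie}{Lie}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}

\title[Traces, Parameters and Finite Maps]{Traces, Parameters and Finite Maps in Tuples of Unimodular Matrices}
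\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\X$ be the $\SL(n,\C)$-character variety of a free group of rank $r\geq 2$, and let $d=(n^2-1)(r-1)$ be its dimension. For all $n$ and $r$ we show that there are $d$ words whose traces map $\X$ onto $\C^d$ with finite fibers. For $n=2,3$ and all $r$ the map can be made finite, so that $\C[\X]$ is a free module of finite rank over a polynomial ring generated by traces of words. We obtain the corresponding maps for closed surface groups, and the first result extends to every simple group.
\end{abstract}

\maketitle

\section{Introduction}
This paper concerns the traces that can serve as global parameters on
$$\X=\SL(n,\C)^{\times r}\aq\SL(n,\C),\qquad d=\dim\X=(n^2-1)(r-1).$$
For $(n,r)=(3,2)$, Lawton \cite{L1} proved that $\X$ is a hypersurface in $\C^9$, and that the traces of eight words make it a branched double cover of $\C^8$. The first property is lost in higher rank: for $(3,3)$ the dimension is $16$ and the embedding dimension is $45$ (see \cite{L2}). We show that the finite projection by traces persists in every rank.

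For $(2,2)$ three traces give an isomorphism $\X\cong\C^3$, by Vogt and Fricke, and for $(2,3)$ six traces give a double cover of $\C^6$ (see \cite{G}). The system of parameters of \cite{T} gives a finite trace map for $(4,2)$. For arbitrary $r$, algebraically independent sets of $d$ traces were found by \cite{M} for $n=2$ and by \cite{L3} for $n=3$. These give dominant maps to $\C^d$. However, \cite{F} shows that the map of \cite{M} is not surjective when $r\geq4$. In \cite{L3} it is conjectured that, for $n,r\geq 2$, a maximal independent set of traces of positive words gives a surjection only in the cases $(2,2)$, $(2,3)$ and $(3,2)$. Noether normalization does supply a finite map to $\C^d$, but its coordinates are combinations of traces rather than traces.

Our results are as follows. Theorem \ref{onto} and Corollary \ref{sln} give, for all $n,r\geq2$, a set of $d$ positive words whose traces may be prescribed arbitrarily and then determine the character up to finitely many possibilities. This disproves the conjecture as it is stated. (We say nothing about subsets of minimal generating sets, which are what motivated it.) Theorem \ref{finite} gives, for $n=2,3$ and every $r\geq 2$, a set of $d$ words whose trace map is a finite morphism. In particular, the invariants of $r$ unimodular $3\times3$ matrices form a finite free module over a polynomial ring in $8r-8$ traces. The number of words is optimal in both results. Both theorems also cover closed surface groups.

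We do not prove that the map can be made finite for $n\geq4$, and we give no bound on the lengths of the words.

The words are products of powers with large, generic exponents, in the spirit of Nagata's proof of Noether normalization. Relations among such powers are counted with Ax's theorem \cite{Ax}; this way of treating transcendental exponents is taken from \cite{BKW}. Properness is tested at ideal points, as in \cite{CS}.

\section{Character Varieties}
\subsection{Groups and Invariants}
Throughout, $\Gamma$ is the free group $\F_r$ with $r\geq2$, or the fundamental group of a closed orientable surface of genus at least $2$. Let $\kappa$ be minus its Euler characteristic, so that $\kappa=r-1$ for $\F_r$. Then $\Gamma$ is generated by at most $2\kappa$ elements. We write $\Gamma_D$ for the intersection of the subgroups of index at most $D$; it is normal of finite index.

For a complex reductive group $G$, put $\X(G)=\hm(\Gamma,G)\aq G$. The closed orbits are those of the representations whose image has reductive Zariski closure. If $G^\circ$ is semisimple and $\rho$ fixes no nonzero vector of $\Lie G$, then $\hm(\Gamma,G)$ is smooth of dimension $(\kappa+1)\dim G$ at $\rho$ (see \cite{Si}). So for $G$ connected and semisimple, $\X(G)$ has a component of dimension $\kappa\dim G$.

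\begin{fact}[\cite{P,R}]\label{procesi}
Consider finitely many $D\times D$ matrices over a field of characteristic $0$. The trace of every word in them is a rational polynomial in the traces of the words of length at most $D^2$. If a $\Q$-subalgebra $R$ of the field contains these traces, then the $R$-algebra generated by the matrices is spanned over $R$ by the words of length at most $D^2$.
\end{fact}

\begin{fact}[\cite{Ga}]\label{gaschutz}
If $\Gamma'\subset\Gamma$ is normal of finite index, then the $\Q[\Gamma/\Gamma']$-module $H_1(\Gamma',\Q)$ is generated by $2\kappa$ elements.
\end{fact}

Indeed, for $\F_r$ this module is $\Q\oplus\Q[\Gamma/\Gamma']^{r-1}$, which has $r$ generators. The surface case follows by pulling back to a free group.

\subsection{Long Words}
Give the field of complex Puiseux series in $t$ its valuation $\ord$ and the derivation $\partial=t\,d/dt$. Let $K$ be its ultrapower with respect to a nonprincipal ultrafilter on $\mathbb N$. This is an algebraically closed differential field, and its field of constants $C$ is the ultrapower of $\C$. In any differential field we write $\dlog z=\partial z/z$. The standard part of a nonstandard rational number is denoted by $\st$.

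An {\it exponent} is an element $\nu\in C$ represented by a sequence of positive integers. Powers $z^\nu$ of scalars and matrices are defined termwise, and $\dlog z^\nu=\nu\dlog z$. A {\it long word} is a finite product of elements of $\Gamma$ and powers $g^\nu$ with $g\in\Gamma$. It stands for a sequence of elements of $\Gamma$, and it can be evaluated under any representation over $K$.

Fix an infinite exponent $N$. We can find any finite number of exponents $\nu$ that are algebraically independent over $\Q$, with each $\st(\nu/N)$ prescribed to be $0$ or $1$. For this, let $N_s$ grow quickly, and choose the $s$-th terms in intervals of length $\sqrt{N_s}$, avoiding the zeros of the first $s$ nonzero integer polynomials.

\section{Generic Powers}
\subsection{Counting Relations}
\begin{fact}[{\cite[Theorem 3]{Ax}}]\label{ax}
In a differential field of characteristic $0$, suppose that $\partial x_i=\dlog z_i$ for $1\leq i\leq a$, where $a\geq1$ and the $\partial x_i$ are linearly independent over $\Q$. Then the $x_i$ and $z_i$ have transcendence degree at least $a+1$ over the constants.
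\end{fact}

Let $\E$ be a differential field of characteristic $0$. Let $L$ be a subfield that contains the constants and has transcendence degree at most $e$ over them, where $e\geq1$. Let $\nu_1,\dots,\nu_p$ be constants, algebraically independent over $\Q$. For each $l$, suppose given $\lambda_l\in(L^*)^{s_l}$ and $y_l\in(\E^*)^{s_l}$ such that the coordinates of $\dlog\lambda_l$ are linearly independent over $\Q$ and
$$\dlog y_l=\nu_l\dlog\lambda_l.$$
Call $l$ {\it deficient} if the coordinates of $y_l$ are algebraically dependent over $L(y_1,\dots,y_{l-1})$.

\begin{lem}\label{count}
At most $e-1$ indices are deficient. Moreover, suppose that $L$ is algebraically closed. Let $Y$ be the Zariski closure over $L$ of the point $(y_1,\dots,y_p)$ in the ambient torus, and let $B$ be the smallest coset of a subtorus containing $Y$. Then $\dim B-\dim Y\leq e-1$.
\end{lem}

\begin{proof}
We may assume that some $s_l$ is positive. Let $U_0$ be the $\Q$-span of the coordinates of all the $\dlog\lambda_l$. Obtain $U_l$ from $U_{l-1}$ by adjoining the coordinates of $\dlog y_l$. Put $a_l=\dim_\Q U_l$, and let $b\leq a_0$ be the dimension of the $\Q(\nu)$-span of $U_0$. Let $t_l$ be the transcendence degree of $y_l$ over $L(y_1,\dots,y_{l-1})$.

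A monomial in the $y$'s whose logarithmic derivative lies in $U_{l-1}$ is algebraic over $L(y_1,\dots,y_{l-1})$. Hence $t_l\leq a_l-a_{l-1}$ and $\dim B\leq a_p-a_0$.

Adjoin to $\E$ primitives of a basis of the $\Q(\nu)$-span of $U_0$. Every element of $U_p$ then has a primitive that is a $\Q(\nu)$-combination of these $b$ elements. Apply Fact \ref{ax} to $a_p$ coordinates of the $\lambda$'s and $y$'s whose logarithmic derivatives form a basis of $U_p$. It gives $a_p+1\leq b+e+\sum t_l$, that is,
\begin{equation}\label{predim}
\sum_l(a_l-a_{l-1}-t_l)\leq e-1-(a_0-b).
\end{equation}
Since $\dim Y=\sum t_l$, the second assertion follows.

A deficient index either contributes a positive term to \eqref{predim}, or belongs to the set $I=\{l\ |\ a_l-a_{l-1}<s_l\}$. So it suffices to show that $|I|\leq a_0-b$. The kernel $R$ of $U_0\otimes\Q(\nu)\to\E$ has dimension $a_0-b$. Each $l\in I$ gives an element
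$$r_l=u_0\otimes1+u_1\otimes\nu_1+\cdots+u_l\otimes\nu_l\in R,\qquad u_l\neq0.$$
Suppose that $r_l$ lies in the span of the $r_{l'}$ with $l'<l$. The operator $\partial/\partial\nu_l$ kills these elements, so it preserves their span. Thus $u_l\otimes1\in R$, which is absurd. So the $r_l$ are linearly independent.
\end{proof}

\subsection{Separated Elements}
Let $\fa$ be a direct sum of copies of a complex simple Lie algebra, and put $A=\mathrm{Aut}(\fa)$. Let $k$ be an algebraically closed differential field whose constants contain $\C$. Call $\rho:\Gamma\to A(k)$ {\it full} if it is irreducible on $\fa\otimes k$ and the Zariski closure of its image contains $A^\circ$. The formula $\tilde\rho(g)=(\partial\rho(g)\rho(g)^{-1},\rho(g))$ defines a homomorphism to $(\fa\rtimes A)(k)$.

\begin{lem}\label{closure}
If $\rho$ is full and some $\rho(g)$ has a nonconstant eigenvalue, then the Zariski closure of $\tilde\rho(\Gamma')$ contains $\fa\rtimes A^\circ$ for every $\Gamma'$ of finite index.
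\end{lem}

\begin{proof}
It suffices to treat $\Gamma'=\Gamma$. The closure meets $\fa$ in an invariant subspace. If this subspace is zero, then the closure is reductive, so the cocycle $\partial\rho\,\rho^{-1}$ is a coboundary. Then $\partial\rho(g)=[Z,\rho(g)]$ for a fixed $Z$, and every characteristic polynomial is constant. Hence the subspace is all of $\fa$.
\end{proof}

Call $g$ {\it separated} for $\rho$ if $\rho(g)$ is a regular semisimple element of $A^\circ$ and the elements $\dlog\alpha(\rho(g))$, for $\alpha$ a root, are distinct. They are then nonzero. They are the values of the roots on the component of $\partial\rho(g)\rho(g)^{-1}$ in the Cartan subalgebra of $\rho(g)$. So being separated is a nonempty Zariski open condition on $\tilde\rho(g)\in\fa\rtimes A^\circ$.

\section{Surjections with Finite Fibers}
\subsection{Full Representations}
Let $\ell$ be the rank of $\fa$ and $h_\fa$ the Coxeter number of its simple ideals, so that $\dim\fa=(h_\fa+1)\ell$. Let $\Gamma'=\Gamma_D$ with $D\geq|A/A^\circ|$. Every homomorphism $\Gamma\to A$ maps $\Gamma'$ into $A^\circ$. We use long words of the form
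\begin{equation}\label{words}
w_i=g_1^{\nu_{i1}}g_2^{\nu_{i2}}\cdots g_M^{\nu_{iM}},\qquad1\leq i\leq m,
\end{equation}
where $g_j\in\Gamma'$ and the $\nu_{ij}$ are algebraically independent exponents.

\begin{prop}\label{rigid}
There is a finite sequence $\Sigma$ in $\Gamma'$ with the following property. Suppose that $m\geq(h_\fa+1)\kappa$, and that the list $g_1,\dots,g_M$ contains $(\ell+2)\kappa\dim\fa$ disjoint segments equal to $\Sigma$. If $\rho:\Gamma\to A(K)$ is full and every $\rho(w_i)$ has constant eigenvalues, then every $\rho(g)$ has constant eigenvalues.
\end{prop}

\begin{proof}
Let $\pi$ be the sum of the representation $\fa$ of $A$ and the trivial one. A {\it run} for $\rho$ is a sequence $f_1,\dots,f_{q+1}$ of separated elements of $\Gamma'$ such that the product of algebras $K[\pi\rho(f_1)]\cdots K[\pi\rho(f_q)]$ spans the same space as $\pi(A^\circ)$. By Lemma \ref{closure}, every full $\rho$ with a nonconstant eigenvalue has a run. That a given sequence is a run is an open condition on $\tilde\rho\in\hm(\Gamma,\fa\rtimes A)$, defined over $\C$. This space is Noetherian, so finitely many sequences suffice for all $\rho$. Let $\Sigma$ be their concatenation.

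Suppose that $\rho$ violates the conclusion, and put $e=\kappa\dim\fa$. The orbit of $\rho$ is closed of dimension $\dim\fa$, so $\rho$ maps into a subvariety of $\X(A)$ of dimension at most $e$. After conjugation we may therefore assume that $\rho$ is defined over an algebraically closed field $L$, with $C\subset L\subset K$, of transcendence degree at most $e$ over $C$.

Choose a maximal torus over $L$ containing the semisimple part of $\rho(g_j)$. Let $T_j$ be the subtorus annihilated by the characters that take a value in $C$ on this semisimple part. Choose a complement to $T_j$, and let $\lambda_j$ be the component of the semisimple part in $T_j$. The other component has constant coordinates, and the $\nu$-th power of a unipotent $u$ is $\exp(\nu\log u)$. Hence
$$\rho(g_j)^{\nu_{ij}}=y_{ij}c_{ij},\qquad y_{ij}=\lambda_j^{\nu_{ij}}\in T_j(K),\quad c_{ij}\in A^\circ(L).$$
Lemma \ref{count} applies to the $y_{ij}$, ordered lexicographically. Let $Y\subset B\subset\prod_{i,j}T_j$ be as there. At most $e-1$ indices are deficient, so $Y$ and $B$ have codimension at most $\ell(e-1)$. The products $\prod_jy_{ij}c_{ij}$ define a morphism $\Psi:B\to(A^\circ)^m$ over $L$.

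We claim that $\Psi$ is smooth at $y=(y_{ij})$. Granting this, recall that the fibers of $A^\circ\to A^\circ\aq A^\circ$ have codimension $\ell$ (see \cite{St}). The image of $\Psi(y)$ in $(A^\circ\aq A^\circ)^m$ is defined over $C$, so $Y$ lies in a single fiber of $B\to(A^\circ\aq A^\circ)^m$. Thus $\dim B-\dim Y\geq m\ell\geq e$, contrary to Lemma \ref{count}.

To prove the claim, fix $i$. It suffices to show that the tangent vectors of $B$ lying in the $i$-th summand $\bigoplus_j\Lie T_j$ map onto the tangent space of the $i$-th factor $A^\circ$. Let $R$ be the annihilator of these vectors in the dual of that summand. It is defined over $L$, and $\dim R\leq\ell(e-1)$. Let $p_j$ be the product of the first $j-1$ factors of $\rho(w_i)$. After right translation, the differential sends $X\in\Lie T_j$ to $\Ad(p_j)X$. Let $W_j$ be the space of pairs $(\varphi,\eta)\in\fa^*\oplus R$ over $K$ such that
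$$\varphi(\Ad(p_{j'})X)=\eta(X)\qquad\text{for all }j'\leq j,\ X\in\Lie T_{j'}.$$
If surjectivity fails, then $W_M$ contains a pair with $\varphi\neq0$.

The chain $W_j$ drops at most $\dim\fa+\ell(e-1)$ times. Since there are $(\ell+2)e$ copies of $\Sigma$, one of them contains neither a drop nor a deficient index. Let $g_a,\dots,g_{b+1}$ be a run in this copy. Let $L'$ be generated over $L$ by the $y$'s preceding $y_{ia}$. The space $W_{a-1}=W_{b+1}$ is defined over $L'$, so it contains an $L'$-rational pair with $\varphi\neq0$. Since $g_{b+1}$ is separated, we can choose $X\in\Lie T_{b+1}$, defined over $L$, on which no root vanishes. Then
$$\varphi\big(\Ad(p_a)\Ad(y_{ia}c_{ia}\cdots y_{ib}c_{ib})X\big)=\eta(X).$$
No index in the run is deficient, so this identity remains true when $y_{ia},\dots,y_{ib}$ are replaced by arbitrary points of $T_a,\dots,T_b$.

For separated $g_j$, the roots restrict to distinct nontrivial characters of $T_j$. Therefore $\pi(T_jc_{ij})$ spans $K[\pi\rho(g_j)]$. By the definition of a run, $\varphi(\Ad(p_a)\Ad(x)X)=\eta(X)$ for all $x\in A^\circ$. Differentiating, $\varphi\circ\Ad(p_a)$ vanishes on the ideal generated by $[\fa,X]$. This ideal is $\fa$, a contradiction.
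\end{proof}

\subsection{Arbitrary Representations}
\begin{thm}\label{onto}
Let $G$ be a connected, almost simple complex group with Coxeter number $h$, and let $m=(h+1)\kappa$. There are $w_1,\dots,w_m\in\Gamma$ such that
$$\Phi:\X(G)\longrightarrow(G\aq G)^m,\qquad[\rho]\mapsto([\rho(w_1)],\dots,[\rho(w_m)]),$$
is surjective and has finite fibers. In particular, $\dim\X(G)=\kappa\dim G$. If $\Gamma$ is free, the words can be taken to be positive.
\end{thm}

\begin{proof}
A simple subalgebra of $\Lie G$ has Coxeter number $h'\leq h$. Indeed, its principal nilpotent $X$ satisfies $(\mathrm{ad}\,X)^{2h'-2}\neq0$, whereas $(\mathrm{ad}\,X)^{2h-1}=0$ for every nilpotent $X$ of $\Lie G$.

Fix a faithful representation $V$ of $G$. There are finitely many algebras $\fa$ with $\dim\fa\leq\dim G$ and $h_\fa\leq h$. Let $\Gamma'=\Gamma_D$, where $D$ is at least $\dim V$ and at least all the orders $|A/A^\circ|$. Choose a list $g_j$ that satisfies Proposition \ref{rigid} for all these $\fa$ and generates $\Gamma'$. Form the long words \eqref{words}.

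Suppose that for every term of this sequence of tuples, $\Phi$ has an infinite fiber. Choosing a nonconstant Puiseux point in each such fiber, we get a point of $\X(G)(K)$ that is not defined over $C$. Represent it by $\rho$ whose image has reductive closure $H$. Every $\rho(w_i)$ has constant eigenvalues in every representation of $G$.

The derived algebra of $\Lie H$ is the sum of its minimal $\Gamma$-invariant ideals, and the action of $\Gamma$ on each of them is full. By Proposition \ref{rigid}, every $\rho(g)$ has constant eigenvalues on this algebra.

Next let $V_\chi\subset V\otimes K$ be the weight spaces of the connected center of $H^\circ$. They are permuted by $\Gamma$, hence preserved by $\Gamma'$. Define homomorphisms $\phi_\chi:\Gamma'\to K$ by
$$\phi_\chi(g)=\dlog\det(\rho(g)|_{V_\chi})/\dim V_\chi.$$
A power of $\rho(g)$ is the product of an element of the connected center and an element of the derived group of $H^\circ$. The latter has constant eigenvalues, by the preceding paragraph. So every eigenvalue of $\rho(g)$ on $V_\chi$ has logarithmic derivative $\phi_\chi(g)$.

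The common kernel of the $\phi_\chi$ in $H_1(\Gamma',K)$ is a $\Gamma$-submodule, and it contains the $m$ classes $\sum_j\nu_{ij}[g_j]$. These classes generate the module. Indeed, generation is an open condition on the coefficients, defined over $\Q$. It is nonempty by Fact \ref{gaschutz}, and the $\nu_{ij}$ are algebraically independent. Hence all $\phi_\chi$ vanish, and all traces of $\rho$ on $V$ are constant. By Vinberg's theorem \cite{V}, the map $\X(G)\to\X(\mathrm{GL}(V))$ is finite. So our point is defined over $C$, a contradiction.

Thus some tuple $(w_i)$ gives finite fibers. Since $\dim(G\aq G)^m=\kappa\dim G$, this $\Phi$ is dominant. Let $T$ be a maximal torus of $G$. There is a nonzero Laurent polynomial $P$ on $T^m$ such that every point with $P\neq0$ maps into the image of $\Phi$. For large $q$, the polynomial $P$ does not vanish identically on any coset of the $q$-torsion subgroup of $T^m$. So every point of $T^m$ has a $q$-th root with $P\neq0$. Replacing each $w_i$ by $w_i^q$ therefore makes $\Phi$ surjective. The fibers stay finite, because the $q$-th power map on $G\aq G$ is finite.

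Finally, if $\Gamma$ is free, then the positive words lying in $\Gamma'$ form a monoid that generates $\Gamma'$ as a group. In any algebraic group, its image has the same Zariski closure as that of $\Gamma'$. So all the $g_j$ may be chosen in this monoid.
\end{proof}

\begin{cor}\label{sln}
For all $n,r\geq2$ there are $d=(n^2-1)(r-1)$ positive words in $\F_r$ whose traces define a flat surjection $\X(\SL(n,\C))\to\C^d$ with finite fibers.
\end{cor}

\begin{proof}
Here $h=n$. Take the words $w_i^j$ with $1\leq j\leq n-1$, whose traces are coordinates on $(G\aq G)^m$. The map is flat because the source is Cohen--Macaulay \cite{HR}, the target is smooth of the same dimension, and the fibers are finite.
\end{proof}

\section{Finite Maps for $\SL(2,\C)$ and $\SL(3,\C)$}
In this section $n\in\{2,3\}$, $\X=\X(\SL(n,\C))$, $d=(n^2-1)\kappa=\dim\X$, and $\Gamma'=\Gamma_3$.

\subsection{A Dichotomy}
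Let $k$ be as in Lemma \ref{closure}. Say that $g$ {\it splits} $\sigma:\Gamma\to\SL(n,k)$ if the $n$ eigenvalues of $\sigma(g)$ have distinct logarithmic derivatives. This is an open condition on $(\sigma(g),\partial\sigma(g))$. By Noetherianity, there is a finite subset of $\Gamma'$ that contains a splitting element for every $\sigma$ that has one in $\Gamma'$.

\begin{lem}\label{dichotomy}
Let $\sigma$ be semisimple, with some nonconstant eigenvalue, and suppose that no element of $\Gamma'$ splits $\sigma$. Then $n=3$ and $\sigma|_{\Gamma'}=\tau\oplus\chi$, where $\chi$ is one-dimensional and, for each $g\in\Gamma'$, the two eigenvalues of $\tau(g)$ have the same logarithmic derivative.
\end{lem}

\begin{proof}
If $\sigma(g)$ has a nonconstant eigenvalue, then so does $\sigma(g^6)$, and $g^6\in\Gamma'$. This excludes $n=2$. Let $H$ be the closure of $\sigma(\Gamma)$. Up to conjugacy, the derived group of $H^\circ$ is $\SL(3)$, $\mathrm{SO}(3)$, $\SL(2)$ or trivial.

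In the first case Lemma \ref{closure} gives a separated element of $\Gamma'$, and it splits $\sigma$. In the second case $H$ lies in the product of $\mathrm{SO}(3)$ and the center. So $\sigma(g^6)$ has eigenvalues $\lambda,\lambda^{-1},1$, and $g^6$ splits $\sigma$.

In the third case $\sigma=\tau\oplus\chi$. Suppose that the ratio of the eigenvalues of some $\tau(g)$ is nonconstant. The group $\mathfrak{sl}(2)\rtimes\mathrm{PGL}(2)$ is perfect, so Lemma \ref{closure} gives an element of $[\Gamma',\Gamma']$ that is separated for $\Ad\tau$. Its eigenvalues under $\sigma$ are $\lambda,\lambda^{-1},1$ with $\lambda$ nonconstant, so it splits $\sigma$.

In the last case $\Gamma'$ preserves the weight spaces of the torus $H^\circ$, and a power of each element acts on each of them by a scalar. So the logarithmic derivatives of the eigenvalues are given by three homomorphisms $\Gamma'\to k$, which have sum zero and are not all zero. If they were distinct, some element would split $\sigma$. Hence exactly two of them agree, and the third belongs to a one-dimensional weight space $\chi$.
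\end{proof}

\subsection{The Words}
Fix finite symmetric generating sets of $\Gamma$ and $\Gamma'$. Let $\HH\subset\Gamma$ and $\HH'\subset\Gamma'$ consist of the words of length at most $81$ in them. Let $\GG\subset\Gamma'$ be a finite set containing $\HH'$, the sixth powers of the elements of $\HH$, and the finite set of potential splitting elements found above.

Choose a list $v_1,\dots,v_d$ in $\Gamma'$ containing $2\kappa$ module generators of $H_1(\Gamma',\Q)$ and, if $n=3$, also their inverses. This is possible by Fact \ref{gaschutz}. Let $b_1,\dots,b_M$ be obtained by concatenating the sequences $g,g,g^{-1},g^{-1}$ for $g\in\GG$, and writing the result three times. Let $f_1,\dots,f_q$ be a sequence in $\HH'$ in which every ordered pair of elements of $\HH'$ occurs as two consecutive terms.

A {\it spacer} $S$ is the product, over $g\in\GG$, of the following two long words:
\begin{enumerate}
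\item[(a)] nine successive copies of $\prod_{f\in\HH}(fgf^{-1})^{\nu}$, with a new exponent for every power;
\item[(b)] the word $g^{\nu'}f_1g^\nu f_2g^\nu\cdots g^\nu f_qg^{\nu''}$, with three new exponents, of which $\nu$ is repeated.
\end{enumerate}
All exponents in a spacer have $\st(\nu/N)=0$. Define
\begin{equation}\label{bigwords}
w_i=\prod_{l=1}^M S\,b_l^{\nu}\,S\,v_i^{\nu},\qquad1\leq i\leq d.
\end{equation}
Here every occurrence of $S$ has new exponents. Each of the $2M$ displayed powers, which we call the {\it large factors}, has a new exponent with $\st(\nu/N)=1$. The exponents of all $d$ words together are algebraically independent.

\subsection{Ideal Points}
From now until Theorem \ref{finite}, suppose that no term of this sequence of $d$-tuples has a finite trace map.

An affine morphism that is not finite is not proper. So for each term there is a Puiseux point of $\X$ at which the $d$ traces have $\ord\geq0$, while the trace of some element of $\HH$ has a pole. Replacing $t$ by a rational power of $t$, we arrange that the highest order of such a pole is $1$. Together these points give a point of $\X(K)$. Represent it by $\rho$, defined over an algebraically closed field $L$ with $C\subset L\subset K$, of transcendence degree at most $d$ over $C$.

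For $z\in K$ put
$$\deg z=\st(-\ord z/N)\in[-\infty,\infty].$$
Let $\OO$ be the valuation ring $\{\deg\leq0\}$, with maximal ideal $\fm$ and residue field $k$. The derivation does not raise degrees, so $k$ is a differential field. The derivative of a series has the same order as its nonconstant part. Therefore
\begin{equation}\label{nearconst}
z\in\OO^*\text{ and }\dlog z\in\fm\quad\text{imply}\quad z\in C^*(1+\fm).
\end{equation}

By Fact \ref{procesi}, $-\ord\tr\rho(g)$ is bounded above by an ordinary integer for each $g\in\Gamma$. Hence each eigenvalue $\lambda$ of $\rho(g)$ is a unit of $\OO$, and
$$\mu(\lambda)=\st(-\ord\lambda)$$
is a real number. By \eqref{nearconst} it depends only on the image of $\dlog\lambda$ in $k$. By our normalization, some element of $\GG$ has an eigenvalue with $\mu\neq0$.

Fact \ref{procesi} also shows that $\rho(\Gamma)$ preserves a lattice over $\OO\cap L$. So we may assume that $\rho$ has entries in $\OO\cap L$. Let $\sigma$ be the semisimplification of its reduction to $k$. The algebra $\A=\OO[\rho(\Gamma')]$ is spanned by $\rho(\HH')$. Let $J$ be the kernel of its action on $\sigma$. By Cayley--Hamilton, $J$ is the Jacobson radical of $\A$.

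Let $g\in\Gamma'$. Choose a tuple $\lambda$ of monomials in the eigenvalues of $\rho(g)$ whose logarithmic derivatives, taken in $k$, are a basis of the group generated by those of the eigenvalues. For an integer vector $\beta$, let $p_\beta$ be the spectral projector for the eigenvalues that have the same logarithmic derivative in $k$ as $\lambda^\beta$. Eigenvalues belonging to different $\beta$ have different residues, so $p_\beta\in\OO[\rho(g)]$.

\begin{lem}\label{expand}
Let $\nu$ be one of our exponents, and put $y=\lambda^\nu$. Then
$$\rho(g)^\nu=\sum_\beta y^\beta Q_\beta,\qquad\deg y^\beta=\mu(\lambda^\beta)\st(\nu/N),$$
where $Q_\beta$ is a unit of $\OO[\rho(g)]p_\beta$. Each $Q_\beta$ can be approximated by matrices over $L$ with errors of arbitrarily negative degree.
\end{lem}

\begin{proof}
Take $Q_\beta=z^\nu p_\beta$, where $z=\lambda^{-\beta}\rho(g)p_\beta+1-p_\beta$. By \eqref{nearconst}, the eigenvalues of $z$ are of the form $c_a(1+\varepsilon_a)$, with $c_a\in C^*$ and $\varepsilon_a\in\fm\cap L$. Cayley--Hamilton writes $z^\nu$ as a combination of $1,z,\dots,z^{n-1}$. Termwise, the coefficients are polynomials in the $\varepsilon_a$ with constant coefficients. So they lie in $\OO$. Their truncations at an ordinary degree $R$ lie in $L$, with error of degree at most $R\max_a\deg\varepsilon_a$. Finally, $\det z^\nu$ is a unit.
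\end{proof}

Given a subproduct $w$ of \eqref{bigwords}, substitute these expansions, multiply out, and collect equal monomials, regarding the tuples $y$ of different exponents as independent variables. This writes $\rho(w)$ as a sum of {\it terms} $y^\beta Q$. Let $\M(w)$ be the $\OO$-span of the terms. It contains $\rho(w)$, and
$$\M(ww')=\M(w)\M(w')$$
when $w$ and $w'$ share no exponent. For a spacer, $\M(S)\subset\A$ and $\rho(S)\in\A^*$. Call $w_i$ {\it tame} if $\tr\M(w_i)\subset\OO$.

\begin{lem}\label{tame}
Some $w_i$ is tame.
\end{lem}

\begin{proof}
The graded ring $\bigoplus_{\gamma\in\mathbb R}\{\deg\leq\gamma\}/\{\deg<\gamma\}$ is a domain on which $\partial$ acts. Let $\E$ be its fraction field. Let $\bar L\subset\E$ be generated by the constants of $\E$ and the leading forms of the elements of $L$ of finite degree. A polynomial relation over $C$ among elements of $L$ yields one among their leading forms. So $\bar L$ has transcendence degree at most $d$ over the constants. Lemma \ref{count} applies, with $e=d$, to the leading forms of all the tuples $\lambda$ and $y$.

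Suppose that $w_i$ is not tame. The sum $\tr\rho(w_i)=\sum y^\beta\tr Q$ lies in $\OO$, but has a summand of positive degree. So the leading forms of the summands of highest degree add up to zero. By Lemma \ref{expand}, the leading forms of their coefficients $\tr Q$ lie in $\bar L$. This is a nontrivial relation over $\bar L$ among the $y$'s of $w_i$, so some exponent of $w_i$ is deficient. By Lemma \ref{count}, this happens for at most $d-1$ words.
\end{proof}

\subsection{Spacers}
Lemma \ref{dichotomy} leaves two cases. In each we define a set of {\it classes} $c$ and idempotents $E_c\in\A$.

{\it Case I: some $g_0\in\GG$ splits $\sigma$.} Let $P_1,\dots,P_n$ be the eigenprojectors of $\rho(g_0)$. The classes are the simple factors of $\A/J$, and $E_c$ is the sum of the $P_a$ belonging to the factor $c$.

{\it Case II: $\sigma|_{\Gamma'}=\tau\oplus\chi$ as in Lemma \ref{dichotomy}.} Choose $g_0\in\GG$ having an eigenvalue with $\mu\neq0$. The classes are $1$ and $2$, corresponding to $\tau$ and $\chi$. Let $E_2$ be the projector for the eigenvalue of $\rho(g_0)$ that reduces to $\chi(g_0)$, and put $E_1=1-E_2$.

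In both cases the $E_c$ are orthogonal, have sum $1$, and are central modulo $J$. Put $I_c=\A E_c\A$, so that $I_cI_{c'}\subset J$ for $c\neq c'$. If $E_c$ has rank one, then $E_cxE_c$ is a scalar multiple of $E_c$, and the residue of the scalar defines a homomorphism $\chi_c:\A\to k$. We will use twice that an idempotent lying in $I+J$, for an ideal $I$ of $\A$, lies in $I$.

\begin{lem}\label{spacer}
In Case I, $\M(S)=\A$. In Case II, $\M(S)$ contains $\A E_2z$ and $z'E_2\A$ for some $z,z'\in\A^*$.
\end{lem}

\begin{proof}
The module of each piece (a) or (b) contains a unit of $\A$. So it suffices to prove the assertion for one piece.

In Case I, let $\A_0\subset\A$ be the algebra generated by all $\rho(\Gamma)$-conjugates of the $P_a$. By Fact \ref{procesi}, applied to the conjugation action, the conjugates by $\rho(\HH)$ suffice. By the same fact, products of at most nine of these span $\A_0$. Now $\M((fg_0f^{-1})^\nu)$ is the span of the $\rho(f)P_a\rho(f)^{-1}$, and it contains $1$. So the module of the piece (a) for $g_0$ is $\A_0$.

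It remains to show that $\rho(f)\in\A_0$ for $f\in\Gamma'$. The ring $\A_0$ is semiperfect, since $P_a\A_0P_a=\OO P_a$ is local. The group $\Gamma$ permutes the at most three simple factors of its semisimple quotient, so $\Gamma'$ fixes each of them. Thus $P_a$ and $\rho(f)P_a\rho(f)^{-1}$ are isomorphic idempotents of $\A_0$ for every $a$. Hence there is $z\in\A_0^*$ such that $z\rho(f)$ commutes with every $P_a$. Then $z\rho(f)\in\sum\OO P_a\subset\A_0$.

In Case II, write $\rho(g_0)^\nu=yQ_1+y^{-2}Q_2$, where $Q_c$ is a unit of $E_c\A E_c$. Let $w=f_1g_0^\nu\cdots g_0^\nu f_q$ be the middle of the piece (b) for $g_0$. The module $U=E_1\A E_2$ is free of rank at most $2$, and it is spanned by the elements $u(f)=E_1\rho(f)E_2$ with $f\in\HH'$. We claim that $E_1\M(w)E_2=U$.

Expand $E_1\rho(w)E_2$ modulo $\fm U$. Since $E_2\A E_1\A E_2\subset\fm E_2$, only the products in which every $Q_1$ precedes every $Q_2$ survive. They carry distinct powers of $y$. So, up to unit scalars, the terms are congruent to
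$$Z_1\cdots Z_{l-1}\,u(f_l),\qquad1\leq l\leq q,$$
where $Z_l=E_1\rho(f_l)Q_1$ is a unit of $E_1\A E_1$. If $U/\fm U$ has dimension at most $1$, they clearly span it. Otherwise choose $f,f'$ with $u(f),u(f')$ independent in $U/\fm U$, and put $Z=E_1\rho(f)Q_1$. One of $Zu(f)$ and $Zu(f')$ is independent of $u(f)$. Both $(f,f)$ and $(f,f')$ occur consecutively among the $f_l$, so some two consecutive terms are independent. The claim follows from Nakayama's lemma.

The modules of the outer factors $g_0^{\nu'}$ and $g_0^{\nu''}$ contain units of $E_1\A E_1$ and of $E_2\A E_2$. Also $\chi_2(\rho(w))\neq0$. So the module of the piece contains $U+\OO E_2=\A E_2$. Symmetrically, it contains $E_2\A$.
\end{proof}

\subsection{Paths}
The eigenvalues of $\sigma(g)$, for $g\in\Gamma'$, are distributed among the classes. Let $\mu_c(g)$ be the largest value of $\mu$ on those in the class $c$.

A {\it path} is an assignment $\mathbf c=(c_1,\dots,c_{2M})$ of classes to the large factors in \eqref{bigwords}, read cyclically. Define
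\begin{gather*}
\delta(\mathbf c)=-\sup\deg\tr(I_{c_1}\cdots I_{c_{2M}})\in[0,\infty],\\
W_0(\mathbf c)=\sum_l\mu_{c_{2l-1}}(b_l)-\delta(\mathbf c),\qquad W_j(\mathbf c)=W_0(\mathbf c)+\sum_l\mu_{c_{2l}}(v_j).
\end{gather*}
Since $I_c^2=I_c$, consecutive repetitions do not affect $\delta$, and constant paths have $\delta=0$. For $a\neq c$, put $\delta(a,c)=-\sup\deg\tr(I_aI_c)>0$. If $E_a$ has rank one, and a path consists of excursions from $a$ into single classes $c$, then $\delta(\mathbf c)$ is the sum of the corresponding numbers $\delta(a,c)$.

\begin{lem}\label{paths}
For each $g\in\Gamma'$, all eigenvalues in the class $c$ have $\mu=\mu_c(g)$, so that $\mu_c:\Gamma'\to\mathbb R$ is a homomorphism. Moreover, $W_0(\mathbf c)\leq0$ for every path.
\end{lem}

\begin{proof}
Let $w_i$ be tame, as provided by Lemma \ref{tame}.

{\it Case I.} A large factor $g^\nu$ has a term $y^\beta Q_\beta$ with $\deg y^\beta=\mu_c(g)$ and with $p_\beta$ nonzero in the simple factor $c$. Then $\A Q_\beta\A\supset I_c$. Since $\M(S)=\A$, tameness gives $W_i(\mathbf c)\leq0$ for every path. For the constant path $c$ this says
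$$6\sum_{g\in\GG}\big(\mu_c(g)+\mu_c(g^{-1})\big)+M\mu_c(v_i)\leq0.$$
Each summand of the first sum is nonnegative, so $\mu_c(v_i)\leq0$ for every $c$. As $\det\rho(v_i)=1$, all $\mu_c(v_i)$ vanish. Hence $W_0=W_i\leq0$, and $\mu_c(g)+\mu_c(g^{-1})=0$ for $g\in\GG$.

Let $\sigma_c$ be the constituent of $\sigma|_{\Gamma'}$ in the class $c$. Let $R\subset k$ be the image of the valuation ring $\{z\ |\ \st(-\ord z)\leq0\}$. We have shown that $\sigma_c\otimes\sigma_c^*$ has traces in $R$ on $\HH'$. By Fact \ref{procesi} it has traces in $R$ on all of $\Gamma'$, and so its eigenvalues lie in $R$. This is the first assertion.

{\it Case II.} The first assertion is clear, and $\mu_2=-2\mu_1$. Put $\psi=\mu_1-\mu_2=3\mu_1$. Let $\Omega\geq0$ be the largest sum of the $\psi(b_l)$ over a cyclic interval. Constant paths have $W_0=0$. For any other path, each excursion into the class $1$ contributes at most $\Omega-\delta(2,1)$ to $W_0$. So it suffices to prove $\delta(2,1)\geq\Omega$, and we may assume $\Omega>0$.

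First choose, in each large factor of $w_i$, the term with $\chi_2(Q_\beta)\neq0$. Choose $z'E_2$ in one spacer and $\rho(S)$ in the others. The trace of the product has degree $M\mu_2(v_i)$. So tameness gives $\mu_1(v_i)\geq0$.

Next, the partial sums of the $\psi(b_l)$ have period $M/3$. So there is a cyclic interval of at most $M/3$ terms with sum $-\Omega$. Assign the class $2$ to these large factors and to the $p\leq M/3$ powers of $v_i$ between them. Assign the class $1$ to the rest. In each large factor choose the term whose $Q_\beta$ is invertible in the assigned class. In the two spacers where the class changes, choose $z'E_2x$ and $x'E_2z$ with $x,x'\in\A$, as Lemma \ref{spacer} permits. In the other spacers choose $\rho(S)$.

The trace of the product is a monomial of degree $M\mu_1(v_i)+\Omega-p\psi(v_i)\geq\Omega$, multiplied by
$$\tr(z'E_2\,xZx'\,E_2z\,Z').$$
Here $Z,Z'\in\A$, the element $E_1ZE_1$ is a unit of $E_1\A E_1$, and $\chi_2(Z')\neq0$. Since $\A Z\A\supset I_1$, we can choose $x,x'$ so that this last trace has degree at least $-\delta(2,1)$. Tameness now gives $\delta(2,1)\geq\Omega$.
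\end{proof}

\subsection{Finiteness}
\begin{thm}\label{finite}
Let $n\in\{2,3\}$ and $d=(n^2-1)\kappa$. There are $w_1,\dots,w_d\in\Gamma$ such that
$$(\tr w_1,\dots,\tr w_d):\X(\SL(n,\C))\longrightarrow\C^d$$
is finite and surjective. For $\Gamma=\F_r$, the ring $\C[\X]$ is a free module of finite rank over the polynomial ring $\C[\tr w_1,\dots,\tr w_d]$.
\end{thm}

\begin{proof}
We derive a contradiction from the assumption made above. The homomorphisms $\mu_c$ are not all zero. If they all vanished on $v_j$, they would vanish on its $\Gamma$-conjugates, which have the same eigenvalues. So some $\mu_c$ is nonzero on one of the chosen module generators.

The $n$ values of $\mu$ on the eigenvalues of this generator have sum zero. If $n=2$, their maximum is attained once. If $n=3$, either their maximum or their minimum is attained once, and the inverse of the generator is also on our list. Hence there are an index $j$ and a class $a$ such that $E_a$ has rank one and
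$$\mu_a(v_j)>0,\qquad\mu_a(v_j)>\mu_c(v_j)\quad\text{for }c\neq a.$$

In Lemma \ref{expand}, the idempotent $p_\beta$ lies in the sum of the ideals $I_c$ for those classes in which it is nonzero modulo $J$. So each large factor $\rho(g)^\nu$ can be written as $\sum_c\theta_cz_c$, with scalars $\theta_c$ of degree $\mu_c(g)$, with $z_c\in I_c$, and with $\chi_a(z_a)\neq0$. Substituting writes $\tr\rho(w_j)$ as a sum over paths, and the path $\mathbf c$ contributes a summand of degree at most $W_j(\mathbf c)$.

On $I_a$ the trace reduces to $\chi_a$. So the constant path $a$ contributes a summand of degree exactly $M\mu_a(v_j)$. We show that every other path has smaller $W_j$.

If a path assigns a class other than $a$ to some power of $v_j$, this follows from $W_0\leq0$. Otherwise the path consists of excursions from $a$ into classes $c$, each lasting for a single factor $b_l^\nu$. Such an excursion contributes
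$$\mu_c(b_l)-\mu_a(b_l)-\delta(a,c)$$
to $W_0$. One of the neighbors of $b_l$ in the sequence $b_1,\dots,b_M$ equals $b_l$. Apply Lemma \ref{paths} to the path that is $c$ on these two factors and on the power of $v_j$ between them, and $a$ elsewhere. It gives $2(\mu_c(b_l)-\mu_a(b_l))\leq\delta(a,c)$. So each excursion contributes at most $-\delta(a,c)/2<0$, as required.

Thus $\deg\tr\rho(w_j)=M\mu_a(v_j)>0$, although $\ord\tr\rho(w_j)\geq0$. This contradiction shows that some term of the sequence \eqref{bigwords} has a finite trace map. That map is surjective because $\dim\X=d$.

For $\F_r$, the ring $\C[\X]$ is a Cohen--Macaulay domain \cite{HR}. So it is projective over the polynomial subring, and hence free by the Quillen--Suslin theorem.
\end{proof}

\begin{rem}
It is natural to ask whether Theorem \ref{finite} holds for all $n$. Lemma \ref{tame} does not use $n\leq3$, but the later steps need a class of rank one. For $n\geq4$ the residual representation can be $(\chi\otimes\tau)\oplus(\chi^{-1}\otimes\tau')$, with $\tau$ and $\tau'$ constant and of dimension at least $2$. The traces of long words under $\tau$ and $\tau'$ may then vanish for arithmetic reasons that the derivation does not detect. We leave this question open.
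\end{rem}

\end{document}
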